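\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\numberwithin{equation}{section}

\usepackage{mathrsfs}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\indic}{{\mathbf 1}}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Im}{\operatorname{Im}}

\title[A Volterra equation for scattering with memory]
{A Volterra equation for 1D scattering\\ in time dependent media with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Galkowski and Zworski on transmission
and reflection operators for a one dimensional, time dependent medium with
memory. Written in the time variable, the Lippmann--Schwinger equation is a
Volterra equation, and its Neumann series converges. This replaces the
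compactness, Fredholm and positive commutator arguments of the original proof.
It also gives explicit bounds, and the coefficient need not be smooth or
compactly supported in time.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intr}

A medium which changes in time mixes frequencies, so its transmission and
reflection coefficients are operators rather than functions. Horsley, Galiffi
and Wang \cite{HGW} computed these operators numerically for a slab with memory,
and Galkowski and Zworski \cite{GZ} proved that they exist and act between Hardy
spaces. In this note we deduce that result from the Paley--Wiener theorem and
one elementary estimate.

\subsection{The stationary problem}

We assume throughout that
\begin{equation}
\label{eq:ass}
a \in (L^1\cap L^\infty)(\RR_x\times\RR_t;\CC), \qquad
a(x,t)=0 \ \text{ for } |x|>R, \qquad \gamma>0 .
\end{equation}
This includes the coefficients of \cite{GZ}, which are in addition smooth and
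compactly supported in $t$. The operator under study is
\begin{equation}
\label{eq:P}
P := D_x^2-\omega^2+A, \qquad
A := a(x,D_\omega)\frac{\omega}{\omega+i\gamma}, \qquad D:=\tfrac1i\partial,
\end{equation}
where $\omega\in\CC_+:=\{\Im\omega>0\}$ and $a(x,D_\omega)$ is multiplication by
$a(x,t)$ conjugated by the Fourier transform in time -- see \S\ref{s:PW}.

For $\alpha\in\RR$, the Hardy space $H_\alpha$ consists of holomorphic functions
on $\CC_+$ with
\[
\|f\|_{H_\alpha}^2 := \sup_{\sigma>0} e^{-2\sigma\alpha}
\int_\RR |f(\lambda+i\sigma)|^2\,d\lambda<\infty ,
\]
and $\mathscr H_\alpha$ is the same space of functions with values in
$L^2(\RR_x)$. We write $u\in\mathscr H_{\infty,\loc}$ if for every
$\chi\in C_{\rm c}^\infty(\RR)$ there is $\beta$ such that
$\chi(x)u\in\mathscr H_\beta$. For $m=\omega$ or $m=\omega+i$, the norm of $f$
in $m^{-1}H_\alpha$ is $\|mf\|_{H_\alpha}$.

\begin{theo}
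\label{t:1}
Under the assumption \eqref{eq:ass} there are bounded linear operators
\begin{equation}
\label{eq:map}
T,\,R_+ : (\omega+i)^{-1}H_\alpha \to \omega^{-1}H_{\alpha+2R},
\qquad \alpha\in\RR,
\end{equation}
such that for each $f\in(\omega+i)^{-1}H_\alpha$ the equation $Pu=0$ has exactly
one solution $u\in\omega^{-1}\mathscr H_{\infty,\loc}$ with
\begin{equation}
\label{eq:scat}
u(x,\omega)=\begin{cases}
f(\omega)e^{i\omega x}+R_+f(\omega)e^{-i\omega x}, & x<-R,\\
Tf(\omega)e^{i\omega x}, & x>R .
\end{cases}
\end{equation}
Uniqueness persists if arbitrary functions of $\omega$ are allowed in place of
$Tf$ and $R_+f$. In addition, with $\kappa:=\frac12\|a\|_{L^1}$,
\begin{equation}
\label{eq:bound}
\|\omega(Tf-f)\|_{H_\alpha},\ \ \|\omega R_+f\|_{H_{\alpha+2R}}
\ \le\ R\,\|a\|_{L^\infty}(1+\kappa e^\kappa)\,\|f\|_{H_\alpha}.
\end{equation}
\end{theo}

This is \cite[Theorem 1]{GZ}, with a weaker hypothesis on $a$ and with the
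bound \eqref{eq:bound} added. The proof in \cite{GZ}, the only earlier one we
know, inverts a cut-off version of $I+AR_0(\omega)$, where $R_0$ is the free
resolvent. That operator is first shown to be Fredholm on $\mathscr H_\alpha$,
using Schur's test, Rellich's theorem, a diagonal argument and the
Phragm\'en--Lindel\"of principle \cite[\S 3.2]{GZ}. Its kernel is then shown to
be trivial by a positive commutator argument \cite[\S 3.3]{GZ}. We keep the
standard reduction to $I+AR_0(\omega)$ but invert this operator in the time
variable, where causality makes the Neumann series converge for $a$ of any size.

The tools are classical. Scattering by time dependent perturbations was studied
already by Nizhnik \cite{Ni}, and Volterra equations are an established way of
describing time varying electromagnetic media -- see Nerukh \cite{Ne} and the
book \cite{NSBS}. For the time domain Lippmann--Schwinger equation see also
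Lechleiter--Monk \cite{LM}. The factor $1/n!$ in \eqref{eq:Kn} arises as it does
in the Dyson series and in the construction of Jost solutions \cite{DT}. Our
contribution is the observation that this iteration gives all of
Theorem~\ref{t:1}, including the mapping properties \eqref{eq:map}.

\subsection{The time dependent problem}

The equation $Pu=0$ is the Fourier transform of
\begin{equation}
\label{eq:wave}
(\partial_t^2-\partial_x^2)U+aMU=0,
\end{equation}
where the memory operator $M$ acts in the time variable:
\begin{equation}
\label{eq:M}
Mh(t):=\int_{-\infty}^t e^{-\gamma(t-s)}h'(s)\,ds
= h(t)-\gamma\int_{-\infty}^t e^{-\gamma(t-s)}h(s)\,ds .
\end{equation}
The last expression serves as the definition when $h$ is not differentiable.
(The equation displayed in \cite[(1.1)]{GZ} is \eqref{eq:wave} with $-ia$ in
place of $a$. Our normalisation is the one which matches \eqref{eq:P}. Since $a$
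is complex valued, the class of equations is the same.) The construction used for
Theorem~\ref{t:1} also gives \cite[Theorem 2]{GZ}, without energy estimates or
contour deformation:

\begin{theo}
\label{t:2}
Assume \eqref{eq:ass} and let $g\in C_{\rm c}^\infty((R,\infty))$. Then
\eqref{eq:wave} has exactly one solution $U\in L^2_\loc(\RR^2)$ equal to
$g(t-x)$ for $t<0$. It satisfies
\[
U(x,t)=\begin{cases}
g(t-x)+\mathscr R_+g(t+x), & x<-R,\\
\mathscr Tg(t-x), & x>R,
\end{cases}
\]
where $\widehat{\mathscr Tg}=T\widehat g$ and
$\widehat{\mathscr R_+g}=R_+\widehat g$ in $\CC_+$.
\end{theo}

We solve the Volterra equation in \S\ref{s:gen}, and prove the two theorems in
\S\ref{s:TR} and \S\ref{s:wave}.

\section{General facts}
\label{s:gen}

We first describe the spaces and the operator $A$ in the time variable, and then
prove the estimate on which both theorems rest.

\subsection{Hardy spaces and the Fourier transform}
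\label{s:PW}

Hats denote the Fourier transform in time,
$\widehat h(\omega):=\int e^{i\omega t}h(t)\,dt$. The Paley--Wiener theorem
states that $h\mapsto(2\pi)^{-1/2}\,\widehat h$ defines isometric bijections
\begin{equation}
\label{eq:PW}
L^2([-\alpha,\infty))\to H_\alpha, \qquad
L^2(\RR_x\times[-\alpha,\infty))\to\mathscr H_\alpha .
\end{equation}
See \cite[Theorem 19.2]{Ru} and, for values in a Hilbert space,
\cite[\S 1.8]{ABHN}; a translation reduces the statement to $\alpha=0$.
Functions defined on subsets of $\RR$ or $\RR^2$ are always extended by zero.

Put $J:=[-R,R]$ and let $u\in\omega^{-1}\mathscr H_{\infty,\loc}$. Since
$|\omega+i\gamma|\ge\gamma$ in $\CC_+$, \eqref{eq:PW} gives a $\beta$ and a
function $V\in L^2(J\times[-\beta,\infty))$ satisfying the first equality in
\begin{equation}
\label{eq:A}
\frac{\omega}{\omega+i\gamma}\,u=\widehat V \ \text{ for } x\in J,
\qquad Au=\widehat{aV}.
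\end{equation}
The second equality is the definition of $Au$. It agrees with the convolution
formula for $a(x,D_\omega)$ used in \cite{GZ}, as one sees by taking the Fourier
transform of the product of the $L^2$ functions $a(x,\cdot)$ and
$e^{-\sigma t}V(x,\cdot)$.

We read $Pu=0$ as an equation in $\mathscr D'(\RR_x)$ for each $\omega\in\CC_+$.
It is equivalent to impose it on the boundary values at $\omega\in\RR$. Indeed,
for $\varphi\in C_{\rm c}^\infty(\RR_x)$ the function
$\omega(\omega+i)^{-2}\langle Pu,\varphi\rangle$ belongs to some $H_\beta$, and
is therefore determined by its boundary values. The same applies to
\eqref{eq:scat}.

Finally, for $g\in L^2([-\alpha,\infty))$, \eqref{eq:M} and Plancherel's formula
give
\begin{equation}
\label{eq:Mg}
\supp Mg\subset[-\alpha,\infty), \qquad
\widehat{Mg}=\frac{\omega}{\omega+i\gamma}\,\widehat g, \qquad
\|Mg\|_{L^2}\le\|g\|_{L^2}.
\end{equation}

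\subsection{A Volterra equation}
\label{s:Vol}

We introduce the kernel $E_\gamma$ and compute its Fourier transform:
\begin{equation}
\label{eq:E}
E_\gamma(x,t):=\tfrac12 e^{-\gamma(t-|x|)}\indic_{t>|x|}, \qquad
\widehat E_\gamma(x,\omega)=\frac{i\,e^{i\omega|x|}}{2(\omega+i\gamma)} .
\end{equation}
With $*$ denoting convolution on $\RR^2$, we put
\[
KW:=a\,(E_\gamma*W), \qquad
\Omega_\alpha:=\{(x,t) : |x|\le R,\ t-x\ge-\alpha\}.
\]

\begin{lemm}
\label{l:Vol}
The operator $I+K$ is invertible on $L^1(\RR^2)$. If
$W_0\in(L^1\cap L^2)(\Omega_\alpha)$, then $W:=(I+K)^{-1}W_0$ also belongs to
$(L^1\cap L^2)(\Omega_\alpha)$, and
\begin{equation}
\label{eq:WL2}
\|W\|_{L^2}\le\|W_0\|_{L^2}+\tfrac12e^\kappa\|a\|_{L^2}\|W_0\|_{L^1}.
\end{equation}
\end{lemm}

\begin{proof}
Write $z_j=(x_j,t_j)$. Since $0\le E_\gamma\le\frac12\indic_{t>0}$, for any
$Z\in L^1(\RR^2)$ we have
\begin{equation}
\label{eq:Kn}
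\begin{split}
\|K^nZ\|_{L^1}
&\le 2^{-n}\int_{t_0<t_1<\dots<t_n}
|Z(z_0)|\,|a(z_1)|\cdots|a(z_n)|\,dz_0\cdots dz_n \\
&\le\frac{\kappa^n}{n!}\|Z\|_{L^1}.
\end{split}
\end{equation}
For the second inequality we dropped the condition $t_0<t_1$ and used that the
$n!$ orderings of $t_1,\dots,t_n$ give equal integrals. Hence
$(I+K)^{-1}=\sum_{n\ge0}(-K)^n$ exists and has norm at most $e^\kappa$.

If $E_\gamma(x-y,t-s)\ne0$ then $t-x>s-y$. As $a$ vanishes for $|x|>R$, it
follows that $K$ preserves $L^1(\Omega_\alpha)$, and hence so does the sum of
the series. Finally, $|W-W_0|=|KW|\le\frac12|a|\,\|W\|_{L^1}$, which gives
\eqref{eq:WL2}.
\end{proof}

\section{The transmission and reflection operators}
\label{s:TR}

We recall the formula for the free resolvent and then use it to reduce
Theorem~\ref{t:1} to Lemma~\ref{l:Vol}.

\subsection{Review of the free resolvent}
\label{s:free}

Fix $\omega\in\CC_+$. A function of $x$ is called \emph{outgoing} if it is a
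constant multiple of $e^{i\omega|x|}$ on each of the half-lines $\pm x>R$. For
$w\in L^2(J)$, the function
\[
R_0(\omega)w(x):=\frac{i}{2\omega}\int_J e^{i\omega|x-y|}w(y)\,dy
\]
solves $(D_x^2-\omega^2)v=w$. It is outgoing, because
\begin{equation}
\label{eq:out}
R_0(\omega)w(x)=\frac{i\,e^{\pm i\omega x}}{2\omega}
\int_J e^{\mp i\omega y}w(y)\,dy, \qquad \pm x>R .
\end{equation}
It is the only outgoing solution, because
$c_+e^{i\omega x}+c_-e^{-i\omega x}$ is outgoing only when $c_+=c_-=0$.

\subsection{Proof of Theorem \ref{t:1}}
\label{s:proof}

Let $f\in(\omega+i)^{-1}H_\alpha$. Since $|\omega+i|\ge\max(1,|\omega|)$ in
$\CC_+$,
\begin{equation}
\label{eq:f}
\|f\|_{H_\alpha},\ \ \|\omega f\|_{H_\alpha}\ \le\ \|(\omega+i)f\|_{H_\alpha}.
\end{equation}
In particular $f=\widehat g$ with $g\in L^2([-\alpha,\infty))$. We put
\[
W_0(x,t):=a(x,t)\,(Mg)(t-x).
\]
By \eqref{eq:Mg} and the Cauchy--Schwarz inequality, $W_0$ is supported in
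$\Omega_\alpha$ and
\begin{equation}
\label{eq:W0}
\|W_0\|_{L^1}\le\sqrt{2R}\,\|a\|_{L^2}\|g\|_{L^2}, \qquad
\|W_0\|_{L^2}\le\sqrt{2R}\,\|a\|_{L^\infty}\|g\|_{L^2}.
\end{equation}

\smallskip
\noindent{\bf Existence and uniqueness:}
A function $u$ has the form \eqref{eq:scat}, with some coefficients in place of
$Tf$ and $R_+f$, exactly when $u-fe^{i\omega x}$ is outgoing for every
$\omega\in\CC_+$. Suppose that $u\in\omega^{-1}\mathscr H_{\infty,\loc}$ has this
property and that $Pu=0$. Since $a\in L^2\cap L^\infty$, \eqref{eq:A} gives
$Au=\widehat W$ with $W\in L^1\cap L^2$. By \S\ref{s:free} we then have
\begin{equation}
\label{eq:ansatz}
\begin{gathered}
u(x,\omega)=f(\omega)e^{i\omega x}
-\frac{i}{2\omega}\int_J e^{i\omega|x-y|}\,\widehat W(y,\omega)\,dy, \\
W\in(L^1\cap L^2)(J\times[-\beta,\infty)) \ \text{ for some } \beta .
\end{gathered}
\end{equation}

Conversely, let $u$ be any function of the form \eqref{eq:ansatz}. Then
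$u-fe^{i\omega x}$ is outgoing, and $\omega u\in\mathscr H_{\infty,\loc}$. To see
the latter, let $\chi\in C_{\rm c}^\infty((-r,r))$. Then
$\chi\,\omega fe^{i\omega x}\in\mathscr H_{\alpha+r}$ by \eqref{eq:f}. The
integral in \eqref{eq:ansatz} is holomorphic in $\omega$ and bounded by
$\sqrt{2R}\,\|\widehat W(\cdot,\omega)\|_{L^2}$, so its product with $\chi$ lies
in $\mathscr H_\beta$.

It remains to decide when \eqref{eq:ansatz} solves $Pu=0$. By \eqref{eq:Mg},
\eqref{eq:E} and Fubini's theorem,
\[
\frac{\omega}{\omega+i\gamma}\,u=\widehat V, \qquad
V(x,t):=(Mg)(t-x)-(E_\gamma*W)(x,t).
\]
Here $V\in L^2(J\times\RR)$ by Minkowski's inequality, as $W\in L^1$ and
$\|E_\gamma(x,\cdot)\|_{L^2}$ is finite and independent of $x$. Thus
\eqref{eq:A} shows that $Au$ is the Fourier transform of $aV=W_0-KW$. On the
other hand $(D_x^2-\omega^2)u=-\widehat W$. Therefore
\begin{equation}
\label{eq:equiv}
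Pu=0 \quad\Longleftrightarrow\quad (I+K)W=W_0 .
\end{equation}
By Lemma~\ref{l:Vol} the equation on the right has exactly one solution in $L^1$.
That solution lies in $(L^1\cap L^2)(\Omega_\alpha)$, so it is admissible in
\eqref{eq:ansatz} with $\beta=\alpha+R$. This proves existence and uniqueness of
$u$.

\smallskip
\noindent{\bf Mapping properties:}
Let $W=(I+K)^{-1}W_0$. Applying \eqref{eq:out} to \eqref{eq:ansatz} we obtain
\eqref{eq:scat} with
\begin{equation}
\label{eq:TR}
Tf=f-\frac{i}{\omega}\widehat F_+, \qquad
R_+f=-\frac{i}{\omega}\widehat F_-, \qquad
F_\pm(t):=\frac12\int_J W(y,t\pm y)\,dy .
\end{equation}
These expressions are linear in $f$ and do not depend on $\alpha$. Since $W$ is
supported in $\Omega_\alpha$,
\[
\supp F_+\subset[-\alpha,\infty), \qquad \supp F_-\subset[-\alpha-2R,\infty).
\]
The Cauchy--Schwarz inequality, \eqref{eq:WL2}, \eqref{eq:W0} and
$\|a\|_{L^2}^2\le2\kappa\|a\|_{L^\infty}$ give
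\[
\|F_\pm\|_{L^2}\le\tfrac12\sqrt{2R}\,\|W\|_{L^2}
\le R\,\|a\|_{L^\infty}(1+\kappa e^\kappa)\|g\|_{L^2}.
\]
In view of \eqref{eq:PW}, this is \eqref{eq:bound}. Together with \eqref{eq:f}
and the isometric inclusion $H_\alpha\subset H_{\alpha+2R}$, it gives
\eqref{eq:map}. \qed

\section{Proof of Theorem \ref{t:2}}
\label{s:wave}

We use \S\ref{s:proof} with $f=\widehat g$ and $\alpha=-R$, so that
$W=(I+K)^{-1}W_0$ is supported in $\Omega_{-R}\subset\{t\ge0\}$. The function
$E_0:=\frac12\indic_{t>|x|}$ is the forward fundamental solution of
$\Box:=\partial_t^2-\partial_x^2$, and \eqref{eq:M} gives $ME_0=E_\gamma$. Hence
\[
U:=g(t-x)-E_0*W
\]
is bounded, equals $g(t-x)$ for $t<0$, and satisfies
\[
\Box U=-W, \qquad aMU=W_0-KW=W .
\]
It therefore solves \eqref{eq:wave}. For $\pm x>R$ and $y\in J$, the condition
$t-s>|x-y|$ reads $s\mp y<t\mp x$. In the notation of \eqref{eq:TR} this means
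that
\[
(E_0*W)(x,t)=\int_{-\infty}^{t\mp x}F_\pm(s)\,ds, \qquad \pm x>R .
\]
So $U$ has the stated form, with
\[
\mathscr Tg(t)=g(t)-\int_{-\infty}^tF_+(s)\,ds, \qquad
\mathscr R_+g(t)=-\int_{-\infty}^tF_-(s)\,ds .
\]
Integration from $-\infty$ multiplies the Fourier transform by $i/\omega$ for
$\omega\in\CC_+$. By \eqref{eq:TR}, the Fourier transforms of these two functions
are $T\widehat g$ and $R_+\widehat g$.

For uniqueness, let $Y\in L^2_\loc(\RR^2)$ be the difference of two solutions and
put $Z:=aMY$. Both $Y$ and $Z$ vanish for $t<0$, so $Y=E_0*\Box Y=-E_0*Z$, and
hence $Z=-a(E_\gamma*Z)$. For $\tau>0$ the function $\indic_{t<\tau}Z$ is
integrable. Since $E_\gamma$ vanishes for $t\le0$, it satisfies
\[
\indic_{t<\tau}Z+(\indic_{t<\tau}a)\,\big(E_\gamma*(\indic_{t<\tau}Z)\big)=0 .
\]
Lemma~\ref{l:Vol}, applied with the coefficient $\indic_{t<\tau}a$, shows that
$\indic_{t<\tau}Z=0$. As $\tau$ is arbitrary, $Z=0$ and $Y=0$. \qed

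\end{document}
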